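\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{corD}{Corollary D}
\newtheorem*{thmE}{Theorem E}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OL}{\mathcal O}
\newcommand{\Oh}{\widehat{\mathcal O}}
\newcommand{\M}{\mathcal M}
\newcommand{\qb}{\bar{\mathbb Q}}
\newcommand{\mico}{M^{\textnormal{ico}}}
\newcommand{\GL}{\textnormal{GL}}
\newcommand{\SL}{\textnormal{SL}}
\newcommand{\End}{\textnormal{End}}
\newcommand{\Hom}{\textnormal{Hom}}
\newcommand{\Gal}{\textnormal{Gal}}
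\newcommand{\ord}{\textnormal{ord}}

\title{Galois sections and rational moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a smooth projective curve over $\QQ$ with a non-constant morphism to a Hilbert modular variety of principal level two. Suppose that all rational points of the image are CM points. We prove that every locally geometric section of $\pi_1(X)\to\Gal(\qb/\QQ)$ comes from a rational point. Together with the recently announced $p$-adic section conjecture, this gives Grothendieck's section conjecture for $X$. Nothing is assumed about Mordell--Weil or Tate--Shafarevich groups.

We apply this to the ico models of Fan and von K\"anel, which are curves on the icosahedron surface. If the diagonal coefficients are powers of two up to sign, then we list all rational points and we show that they account for all locally geometric sections. Here the degree and the other coefficients are arbitrary. In large degree we obtain the same conclusions for $100\%$ of the models through any given set of rational CM points. We also solve the ico Fermat equation for every exponent $n$ when its coefficients are free of $n$-th powers of odd primes.
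\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a curve over $\QQ$. Fan and von K\"anel \cite{fvk} map $X$ to a moduli space of abelian varieties, and they bound the height of a rational point through the Galois representation of its abelian variety. In December 2026, proofs of the effective Mordell conjecture for all curves were announced by Alp\"oge with an anonymous collaborator (see \cite[\S2.1]{asi}) and by OpenAI \cite{oai2}. Height bounds concern points which are already given. In this paper we use the same moduli spaces for the opposite problem, which is to produce a rational point from Galois theoretic data. This is the content of Grothendieck's section conjecture. We do not use the announced height bounds.

A \emph{nice curve} is a smooth, projective and geometrically connected curve. We write $\sigma_k$ for the elementary symmetric polynomial of degree $k$ in $x_0,\dotsc,x_4$, and we put
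$$S\subset \PP^4_\QQ:\ \sigma_2=0=\sigma_4,\qquad P=\{\textnormal{permutations of }(0,0,-1,2,2)\}\subset S(\QQ).$$
The icosahedron surface $S$ is rational over $\QQ$. Its singular points are the five coordinate points $e_0,\dotsc,e_4$, called cusps. The set $P$ has $30$ elements.

\subsection{Fermat problem}

We begin with a concrete consequence of our results. For nonzero $a_0,\dotsc,a_4\in\ZZ$ and $n\geq 1$ consider the curve
$$X_n\subset S:\ a_0x_0^n+\dotsc+a_4x_4^n=0.$$
It is shown in \cite[Cor F]{fvk} that $X_n$ has only trivial rational points once $n$ exceeds an ineffective number $n_0$. To make $n_0$ effective is left there as an open problem.

\begin{corD}
The following statements hold.
\begin{itemize}
\item[(i)] Suppose that no $a_i$ is divisible by the $n$-th power of an odd prime. Then $X_n(\QQ)=X_n\cap P$, and each nice curve over $\QQ$ with a non-constant morphism to $X_n$ has property \textnormal{(SC)} below.
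\item[(ii)] If $n\geq n_0=1+\max\ord_2(a_i)$, then $X_n(\QQ_2)$ is empty. For each value $n_0\geq 2$ there are coefficients for which $X_{n_0-1}(\QQ)$ is nonempty.
\end{itemize}
\end{corD}

Part (ii) is an elementary congruence. Part (i) is not, and it covers the small exponents at which solutions do occur.

\subsection{Sections and finite descent}

Let $X$ be a nice curve over $\QQ$ of genus $\geq 2$, and write $G=\Gal(\qb/\QQ)$. A point $x\in X(\QQ)$ defines a section $s_x$ of $\pi_1(X)\to G$, up to conjugation by $\pi_1(X_{\qb})$. The map $x\mapsto s_x$ is injective, and Grothendieck conjectured that it is surjective. A section $s$ is called a \emph{Selmer section} if at each place $v$ it restricts to the section of some $x_v\in X(\QQ_v)$. We study the following property of $X$.

\medskip
\noindent\textbf{(SC)} \emph{Every Selmer section of $X$ is conjugate to $s_x$ for some $x\in X(\QQ)$.}
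\medskip

By Harari--Stix \cite{hs}, (SC) implies that the adelic points which survive all finite descent obstructions are exactly the rational points, as conjectured by Stoll \cite{sto}. Here a real point is only remembered up to its connected component.

The condition at the real place is automatic \cite[Cor 3.13]{moc}. According to the preprint \cite{oai1}, so is the condition at each prime. Granting \cite{oai1}, property (SC) is therefore Grothendieck's section conjecture for $X$. Our theorems are stated for Selmer sections and they do not depend on \cite{oai1}.

\subsection{Ico models and the section conjecture}

An ico model \cite{fvk} is a closed curve $Y\subset S$ over $\QQ$. It is non-degenerate if it contains no cusp. A homogeneous $f\in\ZZ[x_0,\dotsc,x_4]$ of degree $n\geq 1$ defines $X_f\subseteq S:f=0$, and this is a non-degenerate ico model exactly when all diagonal coefficients $f(e_i)$ are nonzero. If such an $X_f$ is smooth, then it is nice of genus $(2n+1)^2$.

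\begin{thmA}
Let $Y\subset S$ be a non-degenerate ico model.
\begin{itemize}
\item[(i)] If $Y(\QQ)\subseteq P$, then \textnormal{(SC)} holds for every nice curve over $\QQ$ with a non-constant morphism to $Y$.
\item[(ii)] If $Y$ is nice, then $Y$ has a Selmer section if and only if it has a rational point.
\end{itemize}
\end{thmA}

The hypothesis of (i) follows from a local condition on $Y$:
$$(*)\quad\textnormal{For each odd prime $p$, no point of $Y(\QQ_p)$ reduces modulo $p$ to a cusp.}$$

\begin{thmB}
Let $Y$ be a non-degenerate ico model satisfying $(*)$. Then $Y(\QQ)=Y\cap P$, and \textnormal{(SC)} holds for every nice curve over $\QQ$ with a non-constant morphism to $Y$. This applies to $Y=X_f$ whenever each $f(e_i)$ is of the form $\pm2^k$ with $k\geq 0$.
\end{thmB}

For example, let $n\geq 3$ and let $h\in\ZZ[x_0,\dotsc,x_4]$ be any form of degree $n$ without diagonal terms. Then
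$$f=\sigma_1^{n-3}(4\sigma_1^3+27\sigma_3)+h\qquad\textnormal{has}\qquad X_f(\QQ)=\{x\in P:\ h(x)=0\}.$$
We next allow arbitrary diagonal coefficients. We order forms by the largest absolute value of their coefficients.

\begin{corC}
There is an absolute constant $n_1$ with the following property. Let $n\geq n_1$ and let $P'\subseteq P$. Then for $100\%$ of the integral forms $f$ of degree $n$ which vanish on $P'$, the curve $X_f$ is nice, satisfies \textnormal{(SC)}, and has $X_f(\QQ)=P'$.
\end{corC}

\paragraph{Known results.} The main criterion for (SC) on projective curves with a rational point is due to Stoll \cite[\S8]{sto}. It asks for a non-constant map to an abelian variety with finitely many rational points and with no nonzero divisible elements in its Tate--Shafarevich group. It applies to $X_0(N)$ and $X_1(N)$, and these are the global examples named in \cite{oai1}. Fermat curves over $\QQ$ are treated in \cite{ste} and \cite{fer}. For any nice curve over $\QQ$ of genus $\geq2$ and any prime $p$, Betts--Stix \cite{bs} showed that Selmer sections give only finitely many points $x_p$. Our curves move in linear systems of unbounded dimension on a rational surface, and we need no information on the Mordell--Weil groups of their Jacobians.

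\paragraph{What remains open.} We do not prove (SC) for all non-degenerate curves. Suppose that a nice non-degenerate $Y$ has rational points outside $P$. Theorem~E shows that a Selmer section which does not come from $P$ agrees with such a point at one prime at least. We cannot show that it is then the section of this point. Our results are also confined to the base field $\QQ$.

\subsection{General construction}

Let $L$ be any totally real field. Let $M$ be the coarse moduli scheme over $\QQ$ of principally polarized abelian varieties with real multiplication by the integers of $L$ and with principal level two; see Section~\ref{sec:moduli}. We call $z\in M(\QQ_p)$ \emph{good} if its abelian variety has potentially good reduction.

\begin{thmE}
Let $X$ be a nice curve over $\QQ$ with a non-constant morphism $\phi:X\to M$. Let $s$ be a Selmer section of $X$ with local points $x_p$.
\begin{itemize}
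\item[(i)] If $\phi(x_p)$ is good for all odd primes $p$, then $s$ is conjugate to $s_x$ for some $x\in X(\QQ)$ and $\phi(x)$ is a CM point.
\item[(ii)] If $p$ is an odd prime and $\phi(x_p)$ is not good, then $\phi(x_p)$ lies in $M(\QQ)$.
\end{itemize}
In particular $X$ satisfies \textnormal{(SC)} if all rational points of the curve $\phi(X)$ are CM points.
\end{thmE}

\paragraph{Main idea.} The section gives a Galois representation $\rho$ which at each prime $p$ is the Tate module of $\phi(x_p)$. Modularity turns $\rho$ into an abelian variety over $\QQ$. This step is due to Helm--Voloch \cite{hv} for elliptic curves. It was taken further by Stix \cite{sti}, by Patrikis--Voloch--Zarhin \cite{pvz}, and for Hilbert modular varieties by Baldi--Grossi \cite{bg}. It gives a point of $M$, but it does not give a point of $X$: at a good prime, many points of $M(\QQ_p)$ have the same Tate module.

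We recover the local points in two ways. If $\phi(x_p)$ is not good, then its Tate module determines its $p$-adic periods. This extends the classical argument for Tate curves \cite[IV, A.1]{ser68} and it gives (ii). Otherwise the $2$-adic part of $\rho$ factors, up to twist, through a group with two generators. The Weil bound at $3$ forces both generators to have trace zero, so that $\rho$ is dihedral. This step is in the spirit of the Faltings--Serre method. Serre--Tate theory then puts the points $\phi(x_p)$ for almost all $p\equiv 1\bmod 4$ into one finite set of CM points, and a theorem of Stoll finishes the proof. The second case uses no modularity, and neither does Theorem~B.

\subsection{Outline}
In Section~\ref{sec:moduli} we attach a system of Galois representations to a Selmer section. Sections~\ref{sec:cm} and~\ref{sec:toric} treat the two cases just described, and Section~\ref{sec:proof} proves Theorem~E. In Section~\ref{sec:ico} we turn to the icosahedron surface and prove Theorems~A and~B. The two corollaries are deduced in Sections~\ref{sec:general} and~\ref{sec:fermat}.

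\section{Notation and Conventions}

\paragraph{Galois groups.} For each place $v$ we fix an embedding $\qb\hookrightarrow\qb_v$. It defines a decomposition group $G_v\subset G$. For a prime $p$ we write $I_p\subset G_p$ for the inertia group and $F_p\in G_p$ for an arithmetic Frobenius element. We denote by $c$ a complex conjugation, and we put $H=\Gal(\qb/\QQ(i))$.

\paragraph{Real multiplication.} The field $L$ is totally real of degree $g$, with ring of integers $\OL$. We put $\Oh=\OL\otimes\widehat\ZZ$, and $\lambda$ denotes a prime of $\OL$. Let $A$ be an abelian variety of dimension $g$ with an action of $\OL$ over a field of characteristic zero. Its Tate module $T(A)=\prod_\lambda T_\lambda(A)$ is free of rank two over $\Oh$. We use the following standard facts, for which we refer to \cite{rap,rib76}.
\begin{itemize}
\item[(a)] Over an algebraic closure, the symmetric $\OL$-linear homomorphisms $A\to A^\vee$ form an invertible $\OL$-module. The polarizations in it are its totally positive elements for a suitable ordering.
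\item[(b)] Over a $p$-adic field, $A$ has potentially good or potentially totally toric reduction.
\item[(c)] Suppose that $A$ has good reduction over $\QQ_p$. Then $F_p$ has characteristic polynomial $t^2-a_pt+p$ on $T_\lambda(A)$ for each $\lambda\nmid p$. Here $a_p\in\OL$ does not depend on $\lambda$, and all its conjugates have absolute value at most $2\sqrt p$.
\end{itemize}

\section{Moduli formalism}\label{sec:moduli}

In this section we introduce the systems of Galois representations used in the proofs, and we show that a Selmer section defines one.

\subsection{Principal level two}

Let $\M$ be the stack over $\QQ$ of tuples $(A,\iota,\psi,\alpha)$. Here $A$ is an abelian scheme of relative dimension $g$, $\iota:\OL\to\End(A)$ is a ring homomorphism, $\psi$ is an $\OL$-linear principal polarization, and $\alpha:(\OL/2)^2\to A[2]$ is an $\OL$-linear isomorphism. We usually write $A$ for the tuple. Let $M$ be the coarse moduli scheme of $\M$.

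An automorphism of a geometric point has finite order and is trivial on $A[2]$, so its square is $1$ by Minkowski's lemma. It acts on homology through $\SL_2(L)$, and hence it is $\pm1$. Thus $\M\to M$ is a gerbe with group $\{\pm1\}$. Each component of $M(\CC)$ is a quotient of the $g$-th power of the upper half plane by a free action. In particular the curve $X$ in Theorem~E has genus $\geq 2$ by Liouville's theorem.

\begin{lemma}\label{lem:lift}
For each field $k\supseteq\QQ$, every point of $M(k)$ comes from an object of $\M(k)$.
\end{lemma}
\begin{proof}
Let $A\in\M(\bar k)$ represent the point. The symmetric rigidified line bundles which induce $\psi$ correspond bijectively and functorially to the quadratic forms on $A[2]$ refining the Weil pairing \cite[\S2]{mum}. Choose a form of Arf invariant one, with line bundle $\mathcal L$. Then $W=H^0(A,\mathcal L)$ is a line, and $[-1]$ acts on it by $-1$ since it is spanned by an odd theta function.

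For $\tau\in\Gal(\bar k/k)$ there are exactly two isomorphisms ${}^\tau\!A\to A$ in $\M(\bar k)$. They respect $\alpha$ and hence the quadratic form. So they induce two $\tau$-semilinear bijections of $W$ which differ by a sign. This gives a continuous semilinear Galois action on $W^{\otimes2}$. By Hilbert~90 it has a nonzero invariant vector, which we write as $w\otimes w$. For each $\tau$ select the isomorphism which fixes $w$. These isomorphisms form a descent datum, and it is effective because $A$ is polarized.
\end{proof}

\subsection{Systems}

A \emph{system} consists of a continuous homomorphism $\rho=(\rho_\lambda):G\to\GL_2(\Oh)$ and, for each prime $p$, an object $A_p\in\M(\QQ_p)$ with an isomorphism of $\Oh[G_p]$-modules
$$T(A_p)\cong\rho|_{G_p}.$$
We require that $A_p$ has potentially good reduction for all but finitely many $p$. We write $z_p\in M(\QQ_p)$ for the point defined by $A_p$, and we put
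$$\Sigma=\{p\textnormal{ odd}:\ z_p\textnormal{ is not good}\}.$$
Any $A\in\M(\QQ)$ defines a system. Since $-1$ is an automorphism of every object of $\M$, a system can be twisted by a quadratic character of $G$. This changes neither the points $z_p$ nor the set $\Sigma$. We call a system \emph{semistable} if $A_p$ is semistable for all odd $p$.

\begin{lemma}\label{lem:semistable}
For any system, $\rho\equiv1\bmod 2$ and $\det\rho$ is the cyclotomic character. Some quadratic twist of the system is semistable.
\end{lemma}
\begin{proof}
The first two claims hold on each $G_p$, because of the level structure and the polarization of $A_p$. They hold on $G$ by Chebotarev's theorem.

Let $p$ be odd. We claim that $I_p$ acts on $T_2(A_p)$ by a character $\epsilon_p:I_p\to\{\pm1\}$ times a unipotent representation. If $p\in\Sigma$, then by (b) the period lattice of $A_p$ is an invertible $\OL$-module. The group $I_p$ acts on it through a finite subgroup of $\OL^\times$, thus through $\{\pm1\}$. The claim follows, since $\det\rho_\lambda$ is trivial on $I_p$ for $\lambda\mid2$.

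If $p\notin\Sigma$, then $I_p$ acts through a finite group of $\OL$-linear automorphisms of the reduction of $A_p$ over $\bar\FF_p$; see \cite{st}. Such an automorphism $\gamma$ is trivial on the $2$-torsion, so $\gamma^2=1$. It has determinant one on $T_\lambda$ for $\lambda\mid 2$, so it acts there by a sign. The image of $1+\gamma$ is an $\OL$-stable abelian subvariety, whose rational $2$-adic Tate module is free over $L\otimes\QQ_2$. Hence the sign does not depend on $\lambda$. This proves the claim.

The representation $\rho\bmod 4$ is ramified at only finitely many primes. Thus $\epsilon_p$ is trivial for almost all $p$. Let $d$ be the product of the other odd primes. The twist by $\QQ(\sqrt d)$ is semistable by Grothendieck's criterion.
\end{proof}

For a semistable system and an odd prime $p\notin\Sigma$, the abelian variety $A_p$ has good reduction. We denote by $a_p\in\OL$ its trace of Frobenius as in (c).

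\begin{lemma}\label{lem:section}
In the situation of Theorem~E, there is a semistable system with $z_p=\phi(x_p)$ for all primes $p$.
\end{lemma}
\begin{proof}
The bases of the Tate module, taken up to sign, form a pro-\'etale torsor over $\M$ on which $-1$ acts trivially. It descends to $M$. Pulling back along $\phi$ and $s$ gives a continuous homomorphism
$$r:G\to\GL_2(\Oh)/\{\pm1\}.$$
The obstruction to lifting $r$ to $\GL_2(\Oh)$ lies in $H^2(G,\{\pm1\})=\textnormal{Br}(\QQ)[2]$. By Lemma~\ref{lem:lift} each $\phi(x_v)$ comes from some $A_v\in\M(\QQ_v)$, and $T(A_v)$ lifts $r|_{G_v}$. So the obstruction vanishes at all places, and hence it is zero. Let $\rho$ be a lift. Two lifts of $r|_{G_p}$ differ by a quadratic character. After twisting $A_p$ we thus have $T(A_p)\cong\rho|_{G_p}$.

Some finite cover of $X$ carries an object of $\M$ which lifts $\phi$, as one sees by adding a level four structure. This abelian scheme extends to a proper model of the cover over some $\ZZ[1/N]$. Hence $\phi(x_p)$ is good for all $p\nmid N$. We obtain a system, and we apply Lemma~\ref{lem:semistable}.
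\end{proof}

\section{Systems without toric primes}\label{sec:cm}

The goal of this section is the following result. Its proof uses no modularity.

\begin{proposition}\label{prop:cm}
Consider a semistable system with $\Sigma=\emptyset$.
\begin{itemize}
\item[(i)] There is a matrix $J=(J_\lambda)\in \textnormal{M}_2(\Oh)$ of trace zero with $J^2=-1$ which commutes with $\rho(H)$.
\item[(ii)] Let $p\equiv1\bmod 4$ be a prime with $\sqrt p\notin L$. Then $A_p$ has an $\OL$-linear endomorphism $j$ with $j^2=-1$, which acts on each $T_\lambda(A_p)$ by $\pm J_\lambda$.
\end{itemize}
\end{proposition}

\subsection{The primes $3$ and $5$}

We keep the assumptions of the proposition. Let $p$ be odd. As $\rho(F_p)\equiv 1\bmod 2$, the determinant of $1-\rho_\lambda(F_p)$ is divisible by $4$ for each $\lambda\mid2$. This means
\begin{equation}\label{eq:cong}
a_p\equiv p+1\bmod 4\OL.
\end{equation}
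Fix a prime $\lambda_0\mid 2$. The image of $\rho_{\lambda_0}$ is a pro-$2$ group. So $\rho_{\lambda_0}$ factors through the Galois group $\Gamma$ of the maximal pro-$2$ extension of $\QQ$ unramified outside $2$ and $\infty$. The Frattini quotient of $\Gamma$ is $\Gal(\QQ(\zeta_8)/\QQ)=(\ZZ/8)^\times$. Hence each of the pairs
\begin{equation}\label{eq:gens}
\{c,F_3\}\quad\textnormal{and}\quad\{c,F_5\}
\end{equation}
generates $\Gamma$ topologically.

\begin{lemma}\label{lem:dihedral}
For every $\lambda$, the representation $\rho_\lambda$ is absolutely irreducible over $L_\lambda$ and the group $\rho_\lambda(H)$ is abelian. Moreover $a_5=\pm2$.
\end{lemma}
\begin{proof}
By \eqref{eq:cong} the number $a_3/4$ is an algebraic integer. All its conjugates have absolute value at most $\sqrt3/2<1$, so $a_3=0$. Also $\rho_{\lambda_0}(c)$ is an involution of determinant $-1$. Thus both $\rho_{\lambda_0}(c)$ and $\rho_{\lambda_0}(F_3)$ have trace zero, and their squares are scalars. Any word of odd length in these two matrices and their inverses is therefore a scalar multiple of a conjugate of one of them. So it has trace zero.

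Neither $c$ nor $F_3$ lies in $H$. By \eqref{eq:gens} and continuity, the trace of $\rho_{\lambda_0}$ vanishes on $G\setminus H$. Hence $a_p=0$ for all $p\equiv3\bmod4$. By Chebotarev's theorem the trace of every $\rho_\lambda$ vanishes on $G\setminus H$.

Suppose that $\rho_\lambda$ is reducible over $\bar L_\lambda$, with constituents $\chi_1$ and $\chi_2$. Then $\chi_1/\chi_2=-1$ on $G\setminus H$, and so $\chi_1=\chi_2$ on $H$. This gives $a_p^2=4p$ for almost all $p\equiv1\bmod4$. But $L$ contains $\sqrt p$ for only finitely many $p$. So $\rho_\lambda$ is absolutely irreducible. It is isomorphic to its twist by the character of $\QQ(i)$. Thus it is induced over $\bar L_\lambda$ from a character of $H$, and $\rho_\lambda(H)$ is abelian.

By \eqref{eq:cong} we have $a_5=2u$ with $u\in1+2\OL$. The algebraic integer $(u^2-1)/4$ has all its conjugates in $[-\tfrac14,1]$. Taking the norm shows that it is $0$ or $1$. Suppose that $u^2=5$. Then the Frobenius endomorphism $\pi$ of the reduction of $A_5$ satisfies $(\pi-u)^2=0$. The algebra $L[\pi]$ is reduced, since it is a quotient of $L\otimes\QQ[\pi]$ and $\pi$ is central in a semisimple algebra. So $\pi=u$ and $\rho_{\lambda_0}(F_5)$ is a scalar. By \eqref{eq:gens} the image of $\rho_{\lambda_0}$ is then abelian, which is a contradiction. Hence $u=\pm1$.
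\end{proof}

\subsection{Proof of Proposition~\ref{prop:cm}}

\begin{proof}[Proof of \textnormal{(i)}]
Write $a_5=2u$ with $u=\pm1$, and notice that $G_5\subset H$. For $\lambda\nmid5$ we put
$$J_\lambda=\tfrac12\bigl(\rho_\lambda(F_5)-u\bigr).$$
This matrix has trace zero and square $-1$. It is integral because $\rho\equiv1\bmod2$, and it commutes with the abelian group $\rho_\lambda(H)$.

Now let $\lambda\mid5$. As $a_5=\pm2$, the reduction of $A_5$ is ordinary. So $\rho_\lambda|_{I_5}$ is an extension of the trivial character by the cyclotomic character. Take $\tau\in I_5$ on which the $5$-adic cyclotomic character is $-1$. Then $\rho_\lambda(\tau)$ has characteristic polynomial $t^2-1$. Choose $\sqrt{-1}\in\ZZ_5$. The matrix $J_\lambda=\sqrt{-1}\,\rho_\lambda(\tau)$ has the required properties.
\end{proof}

\begin{proof}[Proof of \textnormal{(ii)}]
Let $\mathcal A$ be the abelian scheme over $\ZZ_p$ which extends $A_p$. Let $\bar A$ be its special fibre, with Frobenius endomorphism $\pi$. As $\sqrt p\notin L$, the number $a_p^2-4p$ is totally negative. So $K=L[\pi]$ is a CM field of degree $2g$. We have $G_p\subset H$.

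Let $\lambda\nmid p$. The matrix $\rho_\lambda(F_p)$ commutes with the non-scalar matrix $J_\lambda$. Hence
$$\rho_\lambda(F_p)=\tfrac12a_p+b_\lambda J_\lambda\quad\textnormal{with}\quad b_\lambda\in L_\lambda,\qquad b_\lambda^2=p-\tfrac14a_p^2.$$
An element of $L$ which is a square in almost all completions is a square. So there is $b\in L^\times$ with $b_\lambda=\pm b$ for all $\lambda\nmid p$. We put
$$\bar\jmath=(\pi-\tfrac12a_p)/b\in K.$$
Then $\bar\jmath^{\,2}=-1$, and $\bar\jmath$ acts on $T_\lambda(\bar A)$ by the integral matrix $\pm J_\lambda$ for each $\lambda\nmid p$.

Let $\lambda\mid p$. As $J_\lambda$ commutes with $G_p$, Tate's theorem \cite[Thm 4]{tat} shows that it comes from an $\OL$-linear endomorphism of the $p$-divisible group $\mathcal A[\lambda^\infty]$. Its reduction $\bar J_\lambda$ is defined over $\FF_p$, so it commutes with $K$. The rational Dieudonn\'e module of $\bar A$ is a faithful $K\otimes\QQ_p$-module of dimension $2g$ over $\QQ_p$. It is thus free of rank one. Therefore
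$$\bar J_\lambda=y+y'\bar\jmath\quad\textnormal{with}\quad y,y'\in L_\lambda,$$
and $\bar J_\lambda^2=-1$ gives $yy'=0$. Reduction of endomorphisms of $p$-divisible groups is injective, and $J_\lambda$ is not a scalar. So $y'\neq0$, and hence $\bar J_\lambda=\pm\bar\jmath$.

We have shown that $\bar\jmath$ is integral at all primes, so it is an endomorphism of $\bar A$. We have also shown that its action on $\bar A[p^\infty]$ lifts to $\mathcal A[p^\infty]=\prod_{\lambda\mid p}\mathcal A[\lambda^\infty]$. By the Serre--Tate theorem \cite[V.2.3]{mes} and Grothendieck's existence theorem, $\bar\jmath$ lifts to an endomorphism $j$ of $\mathcal A$. It has the stated properties.
\end{proof}

\section{Systems with a toric prime}\label{sec:toric}

In this section we prove that the local point at a toric prime is a rational point.

\begin{proposition}\label{prop:toric}
For any semistable system and any $p\in\Sigma$, the point $z_p$ lies in $M(\QQ)$.
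\end{proposition}

\subsection{Modularity}

The next lemma is proved by Serre's argument \cite[\S4]{ser87}, as in \cite{rib92,hv,bg}. We use Serre's conjecture, proved by Khare--Wintenberger and Kisin \cite{kw}, in the following form. Let $\ell\geq5$, and let $\bar\rho:G\to\GL_2(\bar\FF_\ell)$ be irreducible, finite flat at $\ell$, with cyclotomic determinant. Then $\bar\rho$ arises from a newform of weight two whose level is the prime-to-$\ell$ conductor of $\bar\rho$.

\begin{lemma}\label{lem:modular}
For any semistable system there is an abelian variety $B$ over $\QQ$ of dimension $g$, with an action of $\OL$, such that $T(B)\cong\rho$ as $\Oh[G]$-modules.
\end{lemma}
\begin{proof}
Let $N$ be $6$ times the product of the conductors of the $A_p$. Let $\lambda$ lie over a prime $\ell\nmid N$. The reduction $\bar\rho_\lambda$ is finite flat at $\ell$, it has cyclotomic determinant $\omega$, and its prime-to-$\ell$ conductor divides $N$.

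Fix a prime $q\equiv1\bmod N$. Suppose that $\ell\neq q$ and that $\bar\rho_\lambda$ is reducible over $\bar\FF_\ell$. By Raynaud \cite{ray} its constituents are $\chi$ and $\chi^{-1}\omega$ with $\chi$ unramified at $\ell$. The conductor of $\chi$ divides $N$, so $a_q\equiv1+q\bmod\lambda$. But $a_q\neq1+q$ by (c). Hence $\bar\rho_\lambda$ is absolutely irreducible for almost all $\lambda$.

For these $\lambda$ the representation $\bar\rho_\lambda$ arises from one of the finitely many newforms of weight two and level dividing $N$. Let $L'$ be a number field containing $L$ and the coefficients of all these newforms. Then one newform $h$ has the following property: for infinitely many primes $\lambda'$ of $L'$ we have $a_p(h)\equiv a_p\bmod\lambda'$ for all $p$ prime to $N\lambda'$. Thus $a_p(h)=a_p$ for all $p\nmid N$, and the coefficient field $L_h$ of $h$ lies in $L$.

Let $B_h$ be the abelian variety attached to $h$ by Shimura. Choose $B$ with an action of $\OL$ in the isogeny class $B_h\otimes_{L_h}L$. For every $\lambda$ the rational Tate module $T_\lambda(B)\otimes\QQ$ is absolutely irreducible \cite[\S3]{rib92} and it has the same trace as $\rho_\lambda$. So it is isomorphic to $\rho_\lambda\otimes\QQ$. If $\bar\rho_\lambda$ is irreducible, then all stable lattices are homothetic and $T_\lambda(B)\cong\rho_\lambda$. We correct the lattices at the finitely many other $\lambda$ by an $\OL$-linear isogeny over $\QQ$.
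\end{proof}

\subsection{Periods and the proof of Proposition~\ref{prop:toric}}

For a fractional ideal $\mathfrak a$ of $\OL$ we denote by $B\otimes_\OL\mathfrak a$ Serre's tensor construction. It is defined over the same field as $B$. Its Tate module is isomorphic to $T(B)$, since $\mathfrak a\otimes\widehat\ZZ\cong\Oh$.

\begin{lemma}\label{lem:periods}
Let $A$ and $B$ be abelian varieties of dimension $g$ over a finite extension $k$ of $\QQ_p$, each with an action of $\OL$ and with split toric reduction. Suppose that there is an $\Oh$-linear Galois equivariant isomorphism $\theta:T(A)\to T(B)$. Then there is an $\OL$-linear isomorphism $A\cong B\otimes_\OL\mathfrak a$ for some fractional ideal $\mathfrak a$.
\end{lemma}
\begin{proof}
We denote profinite completions by a hat. Write the uniformization of $A$ as $(C\otimes\mathbb G_m)/q(\Lambda)$, where $C$ and $\Lambda$ are invertible $\OL$-modules. Put $D=\Hom_\OL(\Lambda,C)$. The period map $q$ is an element of $D\otimes_\ZZ k^\times$, and its valuation $v(q)\in D$ is nonzero. There is an exact sequence
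$$0\to\widehat C(1)\to T(A)\to\widehat\Lambda\to0.$$
By Kummer theory its class in $H^1(k,\widehat D(1))=D\otimes_\ZZ\widehat{k^\times}$ is the image of $q$. Let $C',\Lambda',D',q'$ be the corresponding data for $B$. After replacing $B$ by a suitable $B\otimes_\OL\mathfrak a$, we may assume that $\Lambda'=\Lambda$.

There is no nonzero Galois equivariant map $\widehat\ZZ(1)\to\widehat\ZZ$. So $\theta$ respects the two exact sequences. After multiplying $\theta$ by a unit of $\Oh$, we may assume that it induces the identity on $\widehat\Lambda$. It also induces an $\Oh$-linear isomorphism $\widehat C\to\widehat C'$. This gives an $\Oh$-linear isomorphism $u:\widehat D\to\widehat D'$ with
$$u(q)=q'\quad\textnormal{in}\quad D'\otimes_\ZZ\widehat{k^\times}.$$
Taking valuations gives $u(v(q))=v(q')$. The elements $v(q)$ and $v(q')$ are bases of $D\otimes\QQ$ and $D'\otimes\QQ$ over $L$. Hence $u$ maps $D\otimes\QQ$ onto $D'\otimes\QQ$. As $D=\widehat D\cap(D\otimes\QQ)$, it maps $D$ onto $D'$. So $\theta$ maps $C=D\otimes_\OL\Lambda$ onto $C'$. Finally $k^\times$ injects into its completion, so $u(q)=q'$ holds in $D'\otimes_\ZZ k^\times$. The two uniformizations are thus isomorphic, and the lemma follows from rigid GAGA.
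\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:toric}]
Take $B$ as in Lemma~\ref{lem:modular}. The group $I_p$ has infinite image on $T_2(B)\cong T_2(A_p)$. By (b) both $A_p$ and $B$ have split toric reduction over some finite extension of $\QQ_p$. We apply Lemma~\ref{lem:periods} and we replace $B$ by $B\otimes_\OL\mathfrak a$. Then $B$ is still defined over $\QQ$ with $T(B)\cong\rho$, and there is an $\OL$-linear isomorphism $A_p\cong B$ over $\qb_p$.

We transport the polarization and the level structure of $A_p$ to $B$. Both are defined over $\qb$. The level structure is defined over $\QQ$, because $\rho\equiv1\bmod2$. The group $G$ acts on the invertible $\OL$-module in (a) through a finite subgroup of $\OL^\times$, thus by signs. It preserves polarizations, so it acts trivially. Hence the polarization is defined over $\QQ$ as well. We obtain an object of $\M(\QQ)$ whose moduli point is $z_p$.
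\end{proof}

\section{Completing the proof of Theorem E}\label{sec:proof}

We need the following result. The local points of a Selmer section survive all finite descent obstructions \cite{hs}, so it is a special case of \cite[Thm 8.2]{sto}.

\begin{theorem}[Stoll]\label{thm:stoll}
Let $X$ be a nice curve of positive genus over a number field $k$, and let $Z\subset X$ be a finite subscheme. Let $(x_w)$ be the local points of a Selmer section of $X$ over $k$. If $x_w\in Z(k_w)$ for a set of places $w$ of density one, then there is $x\in Z(k)$ with $x_w=x$ for all finite places $w$.
\end{theorem}

\begin{proof}[Proof of Theorem E]
Lemma~\ref{lem:section} gives a semistable system with $z_p=\phi(x_p)$. Statement (ii) is now Proposition~\ref{prop:toric}. CM points are good at every prime, so the last assertion of the theorem follows from (i) and (ii). It remains to prove (i), and we assume that $\Sigma=\emptyset$.

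Let $Z_0$ be the set of geometric points of $M$ whose abelian variety has an $\OL$-linear endomorphism of square $-1$. These are CM points by the order $\OL[i]$ of $L(i)$. The set $Z_0$ is finite. Indeed there are finitely many CM types and finitely many classes of $\OL[i]$-lattices in $L(i)$. By (a), each resulting abelian variety has at most $[\OL^\times:\OL^{\times2}]$ principal $\OL$-linear polarizations up to isomorphism. It also has finitely many level structures. As $Z_0$ is stable under $G$, it defines a finite subscheme of $M$. Its preimage $Z\subset X$ is finite.

Put $k=\QQ(i)$. The restriction of $s$ to $H$ is a Selmer section of $X_k$, whose local point at a place above $p$ is $x_p$. Proposition~\ref{prop:cm}~(ii) gives $x_p\in Z(\QQ_p)$ for almost all $p\equiv1\bmod4$. The places of $k$ above these primes have density one. By Theorem~\ref{thm:stoll} there is $x\in Z(k)$ which equals $x_p$ at all finite places of $k$. The prime $3$ is inert in $k$ and $x_3$ is defined over $\QQ_3$, so $x$ is fixed by $\Gal(k/\QQ)$. We have proved
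\begin{equation}\label{eq:rational}
x_p=x\in X(\QQ)\quad\textnormal{for all primes }p,
\end{equation}
and $\phi(x)$ is a CM point.

To see that $s$ is conjugate to $s_x$, we use the neighbourhoods of $s$ in the usual way. Let $\tilde X\to X$ be the universal pro-\'etale cover. Each open subgroup $U\subseteq\pi_1(X)$ containing $s(G)$ defines a nice curve $X_U=\tilde X/U$ over $\QQ$. These subgroups intersect in $s(G)$. So $\tilde X=\varprojlim(X_U)_{\qb}$, and under this identification $G$ acts on $\tilde X$ through $s$.

For each place $v$ there is a point $\tilde x_v\in\tilde X(\qb_v)$ above $x_v$ which is fixed by $s(G_v)$. Hence $s$ is a Selmer section of $X_U$, and its local points are the images of the $\tilde x_v$. These lie over the same points $z_p$ of $M$. So \eqref{eq:rational} applies to $X_U$. It shows that the image of $\tilde x_3$ in each $X_U$ is a rational point. Therefore $\tilde x_3$ lies in $\tilde X(\qb)$ and is fixed by $s(G)$. This means that $s$ is conjugate to $s_x$.
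\end{proof}

\section{The icosahedron surface}\label{sec:ico}

In this section $L=\QQ(\sqrt5)$, with different $\mathfrak d$. This field has class number one, its totally positive units are squares, and $\OL/2=\FF_4$. We put
$$\mico=S\setminus\{e_0,\dotsc,e_4\}.$$
Hirzebruch \cite{hir} identified $\mico(\CC)$ with the Hilbert modular surface of the principal congruence subgroup $\Gamma(2)\subset\SL_2(\OL)$. By von K\"anel--Kret \cite[Prop 11.5]{vkk}, see also \cite[\S7.3]{fvk}, the variety $\mico$ is over $\QQ$ the coarse moduli scheme for symplectic level two structures. It is thus a connected component of $M$. Our main result for this surface is the following.

\begin{proposition}\label{prop:thirty}
For $x\in\mico(\QQ)$ the following conditions are equivalent.
\begin{itemize}
\item[(i)] The point $x$ lies in $P$.
\item[(ii)] The point $x$ reduces to a cusp modulo no odd prime.
\item[(iii)] The point $x$ is good at all odd primes.
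\item[(iv)] The point $x$ is a CM point.
\end{itemize}
\end{proposition}

\subsection{Reduction to the cusps}

The integral model of \cite{vkk} is constructed over $\ZZ[1/30]$. Our argument depends on the primes $3$ and $5$, so we need the next lemma.

\begin{lemma}\label{lem:cusp}
Let $p$ be any prime. If $x\in\mico(\QQ_p)$ is not good, then $x$ reduces modulo $p$ to a cusp.
\end{lemma}
\begin{proof}
Write $q^\nu=\exp(2\pi i\,\textnormal{tr}(\nu z))$. The Eisenstein series of weight two for $\SL_2(\OL)$ is
$$E=1+120\sum b_\nu q^\nu,\qquad b_\nu\in\ZZ,$$
where $\nu$ runs over the totally positive elements of $\mathfrak d^{-1}$. We put
$$E_\infty=\tfrac1{15}\bigl(16E(2z)-E(z)\bigr),\qquad E_a=\tfrac1{15}\bigl(E(\tfrac{z+a}2)-E(z)\bigr),\quad a\in\OL/2.$$
These five forms are modular for $\Gamma(2)$, and $\SL_2(\FF_4)$ permutes them as it permutes $\PP^1(\FF_4)$. As $15$ divides $120$, their expansions in the $q^{\nu/2}$ have coefficients in $\ZZ$. The constant term is $1$ for $E_\infty$ and $0$ for each $E_a$. So they are the Eisenstein series of weight two attached to the five cusps. These series are the coordinates of Hirzebruch's isomorphism onto $\mico(\CC)$; see \cite{hir} or \cite[Ch.\ VIII]{vdg}.

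Any other isomorphism differs from this one by a permutation of the coordinates. Indeed $S$ is normal with dualizing sheaf $\OL_S(1)$, so an automorphism of $\mico_\CC$ is linear. It permutes the $e_i$ and preserves the unique quadric $\sigma_2=0$ containing $S$. This forces it to be a permutation.

Now suppose that $x$ is not good. By (b), its polarized abelian surface is over $\qb_p$ a specialization of the Tate--Mumford object at the cusp. The specialization is given by a homomorphism $\nu\mapsto q^\nu$ from $\frac12\mathfrak d^{-1}$ to $\qb_p^\times$, with $|q^\nu|_p<1$ for all totally positive $\nu$. Changing the level structure by $\SL_2(\FF_4)$ only permutes the coordinates of $x$. So we may assume that the level structure is the standard one. The algebraic and the analytic $q$-expansions of a Hilbert modular form agree \cite[Ch.\ I]{kat}, \cite{rap}. Hence the coordinates of $x$ are, up to order, the values of the five series at $q$. One of these values is a unit and the other four have absolute value less than one.
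\end{proof}

\subsection{Proof of Proposition~\ref{prop:thirty}}

\begin{proof}
Clearly (i) implies (ii), and (iv) implies (iii). Lemma~\ref{lem:cusp} shows that (ii) implies (iii). So it suffices to prove that (iii) implies (iv), and that at most $30$ points satisfy (iii).

Suppose that $x$ satisfies (iii). By Lemmas~\ref{lem:lift} and~\ref{lem:semistable} it comes from some $A\in\M(\QQ)$ whose system is semistable with $\Sigma=\emptyset$. Proposition~\ref{prop:cm} with $p=13$ gives an $\OL$-linear endomorphism $j$ of $A_{\qb}$ with $j^2=-1$. This proves (iv). Moreover $j$ commutes with $H$ on the Tate module, so it is defined over $\QQ(i)$.

The Lie algebra of $A_{\QQ(i)}$ has dimension one over the field $L\otimes\QQ(i)$. So $j$ acts on it by $\pm i$, and after changing the sign of $j$ it acts by $i$. This determines the CM type. The ring $\OL[i]$ is the ring of integers of $\QQ(\sqrt5,i)$, of discriminant $400$. Its class number is one: the Minkowski bound is less than $4$, and there is no ideal of norm $2$ or $3$ since these primes are inert in $L$. Hence there is an $\OL[i]$-linear isomorphism
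$$A_\CC\cong(\CC/\ZZ[i])\otimes_\ZZ\OL.$$
Totally positive units are squares. So by (a) this surface has only one $\OL$-linear principal polarization, up to automorphisms in $\OL^\times$. One such polarization has Riemann form $\textnormal{tr}(\delta^{-1}\textnormal{Im}(\bar yy'))$ on $\OL[i]$, where $\delta$ is a totally positive generator of $\mathfrak d$. It is preserved by $j$.

There are $|\SL_2(\FF_4)|=60$ symplectic level two structures. The automorphism $j$ is non-trivial on $A[2]\cong\OL[i]/2$, so it fixes none of them. They define therefore at most $30$ points of $\mico$.
\end{proof}

\subsection{Proof of Theorems A and B}

\begin{proof}[Proof of Theorem A]
As $Y$ is non-degenerate, it is a closed curve in $\mico\subset M$. If $Y(\QQ)\subseteq P$, then all rational points of $Y$ are CM points by Proposition~\ref{prop:thirty}. So (i) follows from Theorem~E. To prove (ii), we apply Theorem~E to the inclusion $Y\subset M$ and a Selmer section of $Y$. In its first case we obtain a point of $Y(\QQ)$ directly. In its second case we obtain a point of $Y(\QQ_p)\cap M(\QQ)=Y(\QQ)$. The converse is clear.
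\end{proof}

\begin{proof}[Proof of Theorem B]
Proposition~\ref{prop:thirty} and $(*)$ give $Y(\QQ)=Y\cap P$. By Lemma~\ref{lem:cusp} and $(*)$, every point of $Y(\QQ_p)$ is good for each odd $p$. So (SC) follows from Theorem~E~(i). Finally, if a point of $X_f(\QQ_p)$ reduces to $e_i$, then $p$ divides $f(e_i)$. This proves the last assertion.
\end{proof}

\section{General ico models}\label{sec:general}

In this section we deduce Corollary~C. Let $\nu$ be a positive multiple of $30$. Denote by $\mathcal R_\nu$ the set of $x\in\mico(\QQ)$ which reduce to a cusp only modulo primes dividing $\nu$. By von K\"anel--Kret \cite[Thm 4.1 and Thm E]{vkk} there is an absolute constant $\kappa\in\ZZ_{\geq1}$ with
\begin{equation}\label{eq:count}
|\mathcal R_\nu|\leq\nu^\kappa.
\end{equation}
This is the bound which underlies \cite[Cor 5.3]{fvk}. We take $n_1=24(5\kappa+31)+1$.

\begin{proof}[Proof of Corollary C]
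Let $R$ be the number of monomials of degree $n$, and put $m=|P'|\leq30$. Implied constants may depend on $n$. Any $m+1$ points of $\PP^4$ impose independent conditions on forms of degree $n$. So the space $V$ of forms vanishing on $P'$ has dimension $R-m$. The number of integral $f\in V$ with all coefficients in $[-B,B]$ is $\gg B^{R-m}$.

The space $V$ generates the ideal sheaf of $P'$, and $P'$ lies in the smooth locus of $S$. By Bertini's theorem $X_f$ is smooth and non-degenerate for all $f$ outside a proper closed subset of $V$. This subset contributes $O(B^{R-m-1})$ forms. By Theorem~A it remains to show that only $o(B^{R-m})$ of the non-degenerate $X_f$ have a rational point $x\notin P'$. We distinguish two ranges for the multiplicative height $\mathsf H(x)$.

There are $O(B^{5/6})$ points with $\mathsf H(x)\leq B^{1/6}$. For each of them, the forms in $V$ vanishing at $x$ lie in a subspace of dimension $R-m-1$. Such a subspace contains at most $(2B+1)^{R-m-1}$ of our forms. So these points contribute $O(B^{R-m-1/6})$.

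Now suppose that $\mathsf H(x)>B^{1/6}$. We fix the five nonzero diagonal coefficients, in $O(B^5)$ ways. Then $x$ lies in $\mathcal R_\nu$ for $\nu=30\prod|f(e_i)|$. By \eqref{eq:count} there are $O(B^{5\kappa})$ possibilities for $x$, and we fix one. If $x_j\neq0$, then $\mathsf H(x)\leq\prod_{i\neq j}\mathsf H(x_i/x_j)$. So there are indices $i\neq j$ with
$$x_i/x_j=u/w,\qquad u,w\in\ZZ\textnormal{ nonzero and coprime},\qquad|u|>B^{1/24}.$$
Let $c_k$ be the coefficient of $x_i^kx_j^{n-k}$ in $f$ for $1\leq k\leq n-1$. We fix all other non-diagonal coefficients, in $O(B^{R-5-(n-1)})$ ways. The equation $f(x)=0$ then prescribes the value of $\sum c_ku^kw^{n-k}$. Once $c_1,\dotsc,c_{k-1}$ are chosen, this determines $c_k$ modulo $u$. So there are $O(B^{23/24})$ choices for each $c_k$. In total the second range contributes
$$O\bigl(B^{R+5\kappa-(n-1)/24}\bigr)=O(B^{R-31})$$
forms. As $m\leq30$, this completes the proof.
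\end{proof}

\section{Fermat problem}\label{sec:fermat}

\begin{proof}[Proof of Corollary D]
Let $p$ be a prime and let $x\in X_n(\QQ_p)$, written with coprime coordinates in $\ZZ_p$. Suppose that $x$ reduces to $e_i$. Then $x_i$ is a unit and $p$ divides the other four coordinates. The equation of $X_n$ gives
\begin{equation}\label{eq:div}
p^n\mid a_i.
\end{equation}
Under the assumption of (i), this shows that $X_n$ satisfies $(*)$. So (i) follows from Theorem~B.

To prove (ii), consider a point of $\PP^4(\FF_2)$ with exactly $k$ nonzero coordinates. At this point $\sigma_2=\binom k2$ and $\sigma_4=\binom k4$. The first number is odd for $k=2,3$ and the second is odd for $k=4,5$. Hence every point of $S(\QQ_2)$ reduces to a cusp. By \eqref{eq:div} the set $X_n(\QQ_2)$ is empty when $n>\max\ord_2(a_i)$. Finally let $n\geq1$ and take
$$(a_0,\dotsc,a_4)=(1,\,1,\,(-1)^{n+1}2^n,\,2,\,-1).$$
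Then $n_0=n+1$, and $X_n$ contains the point $(0,0,-1,2,2)$.
\end{proof}

\end{document}
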